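# Stable Nyström discretizations at the Nyquist rate for Navier scattering problems in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elastic scattering problems can be reduced to boundary integral equations that involve only Helmholtz operators. The price is the appearance of compositions of operators of opposite orders, whose stable discretization is delicate. We introduce a Nyström method in which every such composition is a plain matrix product. The Helmholtz Green's function is replaced by an explicit band-limited radial function, independent of the geometry, and no singular quadrature is needed. We prove stability and superalgebraic convergence for smooth rigid and traction-free obstacles of arbitrary topology, in two and three dimensions. The estimates are explicit in the frequency. Any number of points per shear wavelength larger than two suffices whenever the inverse of the continuous operator is polynomially bounded, and we show that this is so outside a set of frequencies of finite measure. The number of nodes asymptotically matches the sampling lower bound in two dimensions and is within 11% of it in three. The same results hold for acoustic scattering.

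**Keywords:** Navier scattering problems, Helmholtz decomposition, boundary integral equations, Nyström discretizations, semiclassical calculus, pollution effect.

**AMS subject classifications:** 65N38, 65R20, 35J05, 74J20.

## 1. Introduction

A time-harmonic elastic field is the sum of a pressure wave and a shear wave, each of which solves a Helmholtz equation. Navier scattering problems can therefore be solved with Helmholtz boundary integral operators (BIOs) alone [9, 10, 11, 12]. The resulting equations contain products of operators of positive and negative orders, together with cancellations between the two waves. Domínguez and Turc [9] proved stability and superalgebraic convergence of a Nyström method for such equations in the plane, with Dirichlet conditions and at a fixed frequency. They extract several terms of the symbol of each factor and compose these terms explicitly as Fourier multipliers. Their work leaves open three dimensions, the discrete analysis of the traction problem, and high frequencies.

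Less is known in those directions. On surfaces, superalgebraically convergent schemes have been analyzed for acoustics at a fixed frequency [7, 17], and spectral solvers exist for sphere-like elastic obstacles [12, 21]. The frequency-explicit analysis of fully discrete methods begins with Galkowski, Rachh and Spence [16], who treat Kress's quadrature for the planar Helmholtz equation. They assume that the inverse of the integral operator grows polynomially with the wavenumber $k$. For the Dirichlet problem they need $N\gtrsim k$ nodes on convex obstacles and $N\gtrsim k(\log k)^{\varepsilon}$ on nontrapping ones. For general obstacles, and for the Neumann problem, they need $N\gtrsim k^{1+\varepsilon}$.

In this paper we address the three questions with a single scheme. Its matrix entries are quadrature weights multiplied by values of smooth radial functions and their gradients. We prove that it is stable and superalgebraically convergent on every smooth closed curve or surface, for both boundary conditions (Theorem 4.4). Under the polynomial growth assumption, this holds as soon as the grid has more than two points per shear wavelength (Theorem 5.2). The threshold is the same for traction-free obstacles, although their Rayleigh waves are shorter. To our knowledge, no fully discrete boundary integral method in three dimensions was previously known to be free of the pollution effect. The sharp threshold seems new for Nyström methods even in planar acoustics.

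The scheme rests on one observation. Suppose that the Sommerfeld integral for the Green's function is cut off smoothly at a frequency $\tau$. The new kernel is band-limited in the ambient space, so a smooth quadrature rule integrates it accurately. The discarded part annihilates densities of frequency below $\tau$ *to all orders, on any curved boundary*. The Nyström matrices therefore reproduce sums and products of BIOs on band-limited densities. One additional filter then gives stability.

Several ingredients have precedents. Kernel regularization by moment conditions is due to Beale and his collaborators, see [4]. It was extended to the Helmholtz BIOs by Faria, Pérez-Arancibia and Tlupova [14], with finite orders of accuracy, and these works also use the chord length as a variable. Spectral truncations of Green's functions appear in operator filtering [5, 22], and filters were used to stabilize boundary integral methods in [3]. The semiclassical description of the high-frequency part of BIOs goes back to [15] and is central in [16].

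Section 2 introduces the integral equations, and Section 3 establishes their pseudodifferential structure and well-posedness. In Section 4 we define and analyze the Nyström method. Section 5 deals with high frequencies.

## 2. Navier equations and boundary integral formulations

### 2.1. Boundary value problems

Let $d\in\{2,3\}$, and let $\Omega\subset\mathbb R^d$ be a bounded open set with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega^+$. We denote by $n$ the outward normal and by $\gamma^+,\gamma^-$ the exterior and interior traces. The Lamé constants satisfy $\mu>0$ and $d\lambda+2\mu>0$. The scattered field solves

$$\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u+\omega^2u=0\quad\text{in }\Omega^+ \tag{2.1}$$

and the Kupradze radiation condition. With the traction $Tu=\lambda(\operatorname{div}u)n+\mu(\nabla u+\nabla u^\top)n$, the boundary condition is either $\gamma^+u=-\gamma u^{\rm inc}$ (Dirichlet) or $T^+u=-Tu^{\rm inc}$ (Neumann). Each problem has at most one solution [19].

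The wavenumbers are $k_p=\omega/\sqrt{\lambda+2\mu}$ and $k_s=\omega/\sqrt\mu$. There is exactly one value $|\xi|=k_R>k_s$ for which a traction-free half-space carries a nonzero decaying solution with tangential dependence $e^{i\xi\cdot y}$. This is the Rayleigh wavenumber, and it is proportional to $\omega$ [1, Ch. 5].

### 2.2. Helmholtz BIOs and integral equations

Let $\phi_k$ be the outgoing Helmholtz Green's function and $\mathrm{SL}_k$ the single layer potential. Let $V_k$ and $K_k^\top$ be the BIOs with kernels $\phi_k(|x-y|)$ and $\partial_{n(x)}\phi_k(|x-y|)$. We abbreviate the subscripts $k_p,k_s$ to $p,s$. If $\delta_1,\dots,\delta_d$ are the Cartesian components of the tangential gradient, then

$$\gamma^\pm \mathrm{SL}_k=V_k,\qquad \gamma^\pm\partial_l\,\mathrm{SL}_k=\delta_lV_k+n_l\big(\mp\tfrac12I+K_k^\top\big). \tag{2.2}$$

With $U=\omega^{-2}(\mathrm{SL}_s-\mathrm{SL}_p)$, the elastic single and double layer potentials are

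$$\mathcal S\varphi=\mu^{-1}\mathrm{SL}_s\varphi+\nabla\operatorname{div}U\varphi,\qquad \mathcal D\varphi=-\sum_l\partial_l\,\mathcal S\big[\lambda(\varphi\cdot n)e_l+\mu(n_l\varphi+\varphi_ln)\big]. \tag{2.3}$$

The terms containing $\mathrm{SL}_p$ form the pressure wave and the others the shear wave. The jumps of the trace and the traction, exterior minus interior, are $(0,-\varphi)$ for $\mathcal S\varphi$ and $(\varphi,0)$ for $\mathcal D\varphi$ [18, 19].

We use combined field representations in the manner of [6, 8]. Let $Y=V_{i\omega}$, which is positive definite, and set

$$\begin{aligned}&\text{Dirichlet:}&&u=\mathcal D\varphi-i\omega\mathcal S\varphi,&&A\varphi=2\gamma^+u,&&g=-2\gamma u^{\rm inc},\\ &\text{Neumann:}&&u=\mathcal S\varphi+i\mathcal DY\varphi,&&A\varphi=-2T^+u,&&g=2Tu^{\rm inc}.\end{aligned} \tag{2.4}$$

In both cases the equation to be solved is $A\varphi=g$. The jump relations give

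$$\begin{aligned}&\text{Dirichlet:}&&\gamma^-u=\gamma^+u-\varphi,&&T^-u=T^+u-i\omega\varphi,\\ &\text{Neumann:}&&\gamma^-u=\gamma^+u-iY\varphi,&&T^-u=T^+u+\varphi.\end{aligned} \tag{2.5}$$

We call *generators* the operators $V_p,V_s,Y,K_p^\top,K_s^\top,\delta_l$ and the multiplications by fixed smooth functions. An *expression* is a finite sum of products of generators and integer powers of $\omega$, or a matrix of such sums.

**Lemma 2.1.** *The maps $\varphi\mapsto\gamma^\pm u$ and $\varphi\mapsto T^\pm u$, and in particular $A$, are expressions.*

*Proof.* Let $v$ be smooth up to one side of $\Gamma$. Splitting its Hessian into tangential and normal parts gives

$$\gamma\partial_i\partial_jv=\delta_i\gamma\partial_jv+n_i\sum_ln_l\,\delta_j\gamma\partial_lv+n_in_j\Big(\gamma\Delta v-\sum_l\delta_l\gamma\partial_lv\Big). \tag{2.6}$$

Off $\Gamma$ we have $\Delta\mathrm{SL}_k=-k^2\mathrm{SL}_k$ and $\Delta U=(\lambda+2\mu)^{-1}\mathrm{SL}_p-\mu^{-1}\mathrm{SL}_s$. Starting from (2.2), repeated use of (2.6) expresses the traces of all derivatives of $\mathrm{SL}_p,\mathrm{SL}_s,U$ through the generators. Now use (2.3). □

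**Remark 2.2.** All that follows also applies, with the same proofs, to acoustic scattering. Then $u$ is scalar, $\mu=1$, $k_s=\omega$, $T=\partial_n$, $\mathcal S=\mathrm{SL}_\omega$ and $\mathcal D\varphi=-\operatorname{div}\mathrm{SL}_\omega(n\varphi)$. Conditions involving $k_R$ are dropped.

## 3. Pseudodifferential structure of the integral equations

### 3.1. Band-limited functions

We write $\|\cdot\|_t$ for the norm of $H^t(\Gamma)$. Let $\mathbb T_\beta$ be the span of the eigenfunctions of $-\Delta_\Gamma$ with eigenvalues at most $\beta^2$, and let $\Pi_\beta$ be the orthogonal projector onto it.

Fix $\theta>1$ and $\omega_0>0$. We work along sequences $h\to0$, with frequencies $\omega=\omega(h)$ such that

$$\omega\ge\omega_0,\qquad hk_s\le\theta^{-2}.$$

A sequence of distributions is *tempered* if it is $O(h^{-m})$ in $H^{-m}$ for some $m$. It is *negligible* if it is $O(h^\infty)$ in every $C^m$. Let $\Psi^m$ denote the semiclassical pseudodifferential operators with symbols bounded in $S^m_{1,0}$. Let $\mathrm{WF}$ be the semiclassical wavefront set, fiber infinity included, and let $\mathcal B(b)$ be the class of tempered sequences with $\mathrm{WF}\subset\{|\xi|\le b\}$.

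We use the following standard facts, see [23, Chs. 4, 8, 14] and [13, App. E].

- **(P1)** Elements of $\mathcal B(b)$ are polynomially bounded in every $C^m$. They are negligible if they are $O(h^\infty)$ in one Sobolev space. Moreover $\mathcal B(b)\cdot\mathcal B(b')\subset\mathcal B(b+b')$.
- **(P2)** Operators in $\Psi^0$ are uniformly bounded on the semiclassical Sobolev spaces. For $Q\in\Psi^m$, the set $\mathrm{WF}(Qv)$ lies in both $\mathrm{WF}(v)$ and the microsupport of $Q$. If $B\in\Psi^0$ is elliptic on the microsupport of $Q\in\Psi^0$, then $Q=Q'B$ up to a negligible operator, for some $Q'\in\Psi^0$ with microsupport in that of $Q$.
- **(P3)** For $\psi\in C_c^\infty$ constant near $0$, the operator $\psi(h\sqrt{-\Delta_\Gamma})$ is pseudodifferential, and it is microlocally equal to $0$ or $I$ wherever $\psi(|\xi|)$ is locally $0$ or $1$. Hence, for tempered $v$, $\Pi_{b/h}v\in\mathcal B(b)$ and $\mathrm{WF}(v-\Pi_{b/h}v)\subset\{|\xi|\ge b\}$. The latter difference is negligible if $v\in\mathcal B(b')$ with $b'<b$.
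- **(P4)** If a tempered sequence on an open neighborhood of $\Gamma$ in $\mathbb R^d$ has its wavefront set in $\{|\xi|\le b\}$, then its restriction to $\Gamma$ lies in $\mathcal B(b)$. By ellipticity, this applies with $b=\theta^{-2}$ to tempered solutions of the Navier equation near $\Gamma$ and to their derivatives.

### 3.2. Radial kernels

Put $j(r)=\pi^{-1}\cos r$ if $d=2$ and $j(r)=(2\pi)^{-1}J_0(r)$ if $d=3$. Let $\varkappa_k(s)=\sqrt{s^2-k^2}$, which means $-i\sqrt{k^2-s^2}$ for $s<k$. The Sommerfeld identity states that, as a distribution in $z\in\mathbb R^{d-1}$,

$$\phi_k(|z|)=\frac1{(2\pi)^{d-1}}\int_{\mathbb R^{d-1}}\frac{e^{iz\cdot\zeta}}{2\varkappa_k(|\zeta|)}\,d\zeta=\int_0^\infty\frac{j(s|z|)\,s^{d-2}}{2\varkappa_k(s)}\,ds. \tag{3.1}$$

The next two lemmas describe the high and the low frequencies of this integral.

**Lemma 3.1.** *Let $p=p_h$ be radial and bounded in $S^m(\mathbb R^{d-1})$, with $m\le-1$, and set*

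$$G(|z|)=(2\pi h)^{1-d}\int e^{iz\cdot\zeta/h}p(\zeta)\,d\zeta.$$

*Let $\mathcal G$ and $\mathcal G'$ be the operators on $\Gamma$ with kernels $G(|x-y|)$ and $\partial_{n(x)}G(|x-y|)$. Then $\mathcal G,\mathcal G'\in\Psi^m$, and $\mathcal G$ has principal symbol $p(|\xi|)$.*

*If $p=0$ for $|\zeta|\le b$, both operators have microsupport in $\{|\xi|\ge b\}$. If $p=1$ for $|\zeta|\le b$, the same holds for $I-\mathcal G$.*

*Proof.* Away from the diagonal the kernels are negligible, by integration by parts in $\zeta$. Near the diagonal, write $x=q(t)$ and $y=q(t')$ in a chart. Then

$$x-y=L(t-t'),\qquad L=\int_0^1Dq\big(t'+r(t-t')\big)\,dr.$$

The matrix $M(t,t')=(L^\top L)^{1/2}$ is smooth and positive definite, and $M(t,t)^2$ is the metric tensor. The vector $z=M(t-t')$ satisfies $|z|=|x-y|$ exactly. Substituting $\zeta=M^{-1}\xi$, we obtain

$$G(|x-y|)\,ds(y)=(2\pi h)^{1-d}\int e^{i(t-t')\cdot\xi/h}\,c(t,t',\xi)\,d\xi\,dt',\qquad c=p(M^{-1}\xi)\,\frac{\det M(t',t')}{\det M(t,t')}.$$

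The amplitude $c$ is bounded in $S^m$. So $\mathcal G\in\Psi^m$, with full symbol

$$\sum_\alpha\frac{(-ih)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha\partial_{t'}^\alpha c\,\big|_{t'=t}.$$

The first term is $p(|\xi|)$. Where $p$ is locally constant, all other terms vanish, since each contains a $\xi$-derivative. This proves the claims on $\mathcal G$.

Since $x-y=LM^{-1}z$, the second kernel equals $n(x)^\top LM^{-1}\nabla_z[G(|z|)]$. The row vector $n(x)^\top LM^{-1}$ vanishes at $t'=t$. For fixed $h$ we have $\nabla_zG=O(|z|^{1-d})$ and $|z|^{d-1}G\to0$ as $z\to0$. The kernel is thus integrable, and $\nabla_z$ may be read in the sense of distributions.

The amplitude of $\mathcal G'$ is therefore $ih^{-1}n(x)^\top LM^{-2}\xi\,c$. It lies in $h^{-1}S^{m+1}$ and vanishes on the diagonal, so the expansion above gives a symbol in $S^m$. Every term of that expansion vanishes where $p$ vanishes locally. □

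**Lemma 3.2.** *Let $G(r)=\int_0^{b/h}a(s)j(sr)\,ds$, with $\|a\|_{L^1}$ polynomially bounded in $h^{-1}$. Let $\mathcal K(x,y)=c(x)\,\partial_x^\alpha G(|x-y|)$, with $c$ fixed and smooth.*

*Then $\mathcal K$ lies in $\mathcal B(b)$ in either variable, uniformly in the other. The operator with kernel $\mathcal K$ maps tempered sequences into $\mathcal B(b)$. Its output is negligible if the wavefront set of the input misses $\{|\xi|\le b\}$.*

*Proof.* The function $j$ is even and entire, with $|j(w)|\le e^{|\operatorname{Im}w|}$. Also $|\operatorname{Im}\sqrt{X\cdot X}|\le|\operatorname{Im}X|$ for $X\in\mathbb C^d$. By the Paley–Wiener–Schwartz theorem, the Fourier transform of $G(|\cdot|)$ in $\mathbb R^d$ is supported in the ball of radius $b/h$. By Bernstein's inequality, its derivatives are polynomially bounded.

These properties persist under translation, differentiation and tempered superposition, so (P4) gives the first two claims. The last one holds because the pairing of two sequences with disjoint wavefront sets is $O(h^\infty)$. □

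### 3.3. Symbols and well-posedness

Let $b_0=\theta^{-3/2}$. We call an operator *low* if it has the two mapping properties of Lemma 3.2 with $b=b_0$. We say that $B$ has *order $m$* if

$$B=h^{-m}B^\Psi+B^\flat,\qquad B^\Psi\in\Psi^m,\quad B^\flat\text{ low}.$$

Its *symbol* is the principal symbol of $B^\Psi$ on $\{|\xi|>b_0\}$. By (P2), orders add and symbols multiply under composition. Every such operator preserves $\mathcal B(b)$ for $b\ge b_0$.

We next define the flat problem. Given $x\in\Gamma$, replace $\Gamma$ by its tangent plane at $x$ and $\omega$ by a number $\nu\ge0$. Take a density $\varphi e^{i\xi\cdot y}$, with $\varphi$ constant and $|\xi|>\nu/\sqrt\mu$. At signed distance $r$ from the plane, its Helmholtz single layer potential is $\varphi e^{i\xi\cdot y}e^{-\varkappa_k|r|}/(2\varkappa_k)$.

Formulas (2.3) and (2.4) then define a field $u$ that decays on both sides, solves the Navier equation and obeys (2.5). For $\nu=0$ it is defined by continuity. The operator $A$ acts on $\varphi$ as a matrix $a(x,\xi;\nu)$, which is continuous and homogeneous of degree zero in $(\xi,\nu)$.

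**Proposition 3.3.** *Every generator has an order. The operator $A$ has order zero and symbol $a(x,\xi;h\omega)$.*

*Proof.* Let $\chi_0$ be smooth, equal to one near $[0,\theta^{-2}]$ and zero beyond $b_0$. Insert $1=\chi_0(hs)+(1-\chi_0(hs))$ in (3.1). The first part gives low operators, by Lemma 3.2. Apply Lemma 3.1 to the second part, with $p=(1-\chi_0)/(2\varkappa_{hk})$. It shows that $V_k$ and $K_k^\top$ have order $-1$, and that $V_k$ has symbol $1/(2\varkappa_{hk}(|\xi|))$.

In the same way, the identity

$$\frac1{\omega^2}\Big(\frac1{2\varkappa_s}-\frac1{2\varkappa_p}\Big)=\frac{\mu^{-1}-(\lambda+2\mu)^{-1}}{2\varkappa_s\varkappa_p(\varkappa_s+\varkappa_p)}$$

shows that $\omega^{-2}(V_s-V_p)$ and $\omega^{-2}(K_s^\top-K_p^\top)$ have order $-3$. Finally, $\delta_l$ and multiplication by $\omega$ have order one, with symbols $i\xi_l$ and $h\omega$.

By induction in (2.6), $\gamma^\pm\partial^\alpha\mathrm{SL}_k$ has order $|\alpha|-1$ and $\gamma^\pm\partial^\alpha U$ has order $|\alpha|-3$. Hence $\gamma^\pm\partial^\alpha\mathcal S$ has order $|\alpha|-1$, and $A$ has order zero.

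The operators $K^\top$ enter (2.2) one order below the other terms, so they do not contribute to the symbols. On the tangent plane they vanish, $n$ is constant, and $V_k$ and $\delta_l$ are the Fourier multipliers just listed. The same recursion therefore computes both the symbol of $A$ and the matrix $a$. □

**Lemma 3.4.** *Let $\nu\ge0$ and $|\xi|>\nu/\sqrt\mu$. In the Neumann case, assume also that $|\xi|$ is not the Rayleigh wavenumber at frequency $\nu$. Then $a(x,\xi;\nu)$ has no eigenvalue in $(-\infty,0]$.*

*Proof.* Let $a\varphi=-t\varphi$ with $t\ge0$, and identify the traces of the flat field $u$ with their amplitudes. By Green's formula,

$$e^\pm=\mp T^\pm u\cdot\overline{\gamma^\pm u}$$

is the integral, along the normal half-line, of the strain energy density minus $\nu^2|u|^2$. So $e^\pm$ is real. If $\nu=0$ it is nonnegative, and it vanishes only if $u=0$ on that side.

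If $\gamma^+u=0$, the strain energy is at least $\mu|\xi|^2\int|u|^2$, and so $u=0$ on the exterior side. If $T^+u=0$ in the Neumann case, the same conclusion follows from the hypothesis on $|\xi|$, or from $e^+=0$ when $\nu=0$. Thus both exterior Cauchy data vanish when $t=0$.

In the Dirichlet case, $\gamma^+u=-\frac t2\varphi$ and $\gamma^-u=-(1+\frac t2)\varphi$. Hence both numbers $\alpha^\pm=T^\pm u\cdot\overline\varphi$ are real, whereas (2.5) gives $\alpha^+-\alpha^-=i\nu|\varphi|^2$. If $\nu>0$, this forces $\varphi=0$. If $\nu=0$, then $0\le\alpha^+=\alpha^-\le0$. So $e^-=0$, hence $\gamma^-u=0$, and again $\varphi=0$.

In the Neumann case, $T^+u=\frac t2\varphi$ and $T^-u=(1+\frac t2)\varphi$. Hence both numbers $\gamma^\pm u\cdot\overline\varphi$ are real. By (2.5) their difference is $\frac i2(|\xi|^2+\nu^2)^{-1/2}|\varphi|^2$, so $\varphi=0$. □

**Proposition 3.5.** *For every $\omega>0$ and every $t\in\mathbb R$, the operator $A$ is invertible on $H^t(\Gamma)$.*

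*Proof.* With $h$ fixed, the proof of Proposition 3.3 shows that $A$ is a classical pseudodifferential operator of order zero with principal symbol $a(x,\xi;0)$. By Lemma 3.4, the segment joining this symbol to the identity consists of elliptic symbols. So $A$ is Fredholm of index zero, and its kernel consists of smooth functions.

Green's formula in $\Omega$ gives

$$\operatorname{Im}\langle T^-u,\gamma^-u\rangle=0, \tag{3.2}$$

where the brackets denote the inner product of $L^2(\Gamma)$. If $A\varphi=0$, then $u=0$ in $\Omega^+$ by uniqueness. Now (2.5) and (3.2) give $\omega\|\varphi\|_0^2=0$ or $\langle Y\varphi,\varphi\rangle=0$. In either case $\varphi=0$. □

From now on we write $\rho=\rho(\omega)=\|A^{-1}\|_{L^2\to L^2}$.

## 4. Nyström discretization and error analysis

### 4.1. Nyström method

We consider a family of quadrature rules with nodes $x_1,\dots,x_N\in\Gamma$ and weights $w_j>0$. Each rule has a *bandwidth* $\beta\ge1$, in the sense that, for every $M$,

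$$\Big|\int_\Gamma e\,ds-\sum_jw_je(x_j)\Big|\le C_M\beta^{-M}\|e\|_0\qquad\text{for all }e\in\mathbb T_\beta. \tag{4.1}$$

The constants $C_M$ are common to the family. Trapezoidal rules provide examples on every $\Gamma$.

**Lemma 4.1.** *Let $q_l$ be finitely many charts with Jacobians $\mathcal J_l$, and let $\eta_l\ge0$ be a subordinate smooth partition of unity. Fix $\varepsilon>0$. Let $\mathcal L\subset\mathbb R^{d-1}$ be a lattice whose nonzero dual vectors have length at least $(1+\varepsilon)\beta\max_l\|Dq_l\|_\infty$.*

*Then the nodes $q_l(t)$, $t\in\mathcal L$, with the weights $\operatorname{covol}(\mathcal L)\,\eta_l(q_l(t))\,\mathcal J_l(t)$ satisfy (4.1). Nodes with zero weight are omitted.*

*For every $\varepsilon>0$ there are such rules with*

$$N\le(c_d+\varepsilon)\,|\Gamma|\,(\beta/2\pi)^{d-1}\quad\text{for large }\beta,\qquad c_2=1,\quad c_3=\sqrt3/2.$$

*Proof.* By Poisson summation, the error is the sum of the Fourier transforms of the functions $\mathcal J_l\cdot(\eta_le)\circ q_l$ over the nonzero dual vectors $\zeta$. Take $h=1/\beta$, so that a normalized $e$ lies in $\mathcal B(1)$. The covectors $h\zeta$ have length at least $1+\varepsilon$ in the metric of $\Gamma$. Each term is therefore $O(|\zeta|^{-\infty})$, and (4.1) follows.

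For the count, cut $\Gamma$ into small curvilinear simplices and enlarge each of them slightly. Use the orthogonal projection onto a tangent plane as the chart of each piece. Then $\|Dq_l\|_\infty$ is arbitrarily close to one, and the total measure of the chart domains is arbitrarily close to $|\Gamma|$. Take $\mathcal L$ equispaced if $d=2$ and hexagonal if $d=3$. □

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals one on $[0,1]$ and zero on $[\theta,\infty)$. Define the smooth radial kernels

$$\phi_k^\tau(r)=\int_0^\infty\chi(s/\tau)\,\frac{j(sr)\,s^{d-2}}{2\varkappa_k(s)}\,ds,\qquad f^\tau(r)=\int_0^\infty\chi(s/\tau)\,j(sr)\,s^{d-2}\,ds. \tag{4.2}$$

They do not depend on $\Gamma$. Given a cutoff frequency $\sigma$, put $\tau=\theta^2\sigma$ and form the matrices

$$\begin{aligned}(\mathbf V_k)_{ij}&=w_j\,\phi_k^\tau(|x_i-x_j|),&(\mathbf K_k^\top)_{ij}&=w_j\,\partial_{n(x)}\phi_k^\tau(|x-x_j|)\big|_{x=x_i},\\ \mathbf F_{ij}&=w_j\,f^\sigma(|x_i-x_j|),&(\mathbf D_l)_{ij}&=w_j\,\delta_{l,x}f^\tau(|x-x_j|)\big|_{x=x_i}.\end{aligned}$$

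Let $R$ denote restriction to the nodes, and let $\|\mathbf u\|_N^2=\sum_jw_j|u_j|^2$.

**Numerical method.** Fix any expression for $A$, for instance that of Lemma 2.1. In it, replace $V_k$, $K_k^\top$ and $\delta_l$ by $\mathbf V_k$, $\mathbf K_k^\top$ and $\mathbf D_l$, and replace multiplications by diagonal matrices. Call the result $\mathbf A_N^0$. The method is

$$\mathbf A_N\boldsymbol\varphi_N=Rg,\qquad \mathbf A_N:=\mathbf I+(\mathbf A_N^0-\mathbf I)\mathbf F. \tag{4.3}$$

The approximate field $u_N$ is obtained by applying the quadrature rule to the potentials in (2.4), with $\boldsymbol\varphi_N$ in place of $\varphi$ and $\mathbf V_{i\omega}\boldsymbol\varphi_N$ in place of $Y\varphi$.

We require that

$$\sigma\ge\theta^2k_s,\qquad\beta\ge2\theta^3\sigma,\qquad\text{and, in the Neumann case,}\quad k_R\notin(\theta^{-2}\sigma,\theta^2\sigma). \tag{4.4}$$

The last condition keeps the Rayleigh wavenumber away from the transition zone of the filter $\mathbf F$.

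### 4.2. Error analysis

We take $h=1/\sigma$ and consider any sequence of parameters satisfying (4.4), with $\omega\ge\omega_0$ and $\sigma\to\infty$. The sign $\equiv$ means equality up to $O(h^\infty)$, in $\|\cdot\|_N$ for vectors and in $L^2$ for functions.

By (4.1) the total weight is bounded, so all our matrices have polynomially bounded norms. By (4.1) and (P3),

$$\sum_jw_jv(x_j)=\int_\Gamma v\,ds+O(h^\infty)\qquad\text{for }v\in\mathcal B(b),\quad b<2\theta^3. \tag{4.5}$$

Let $F$ be the operator with kernel $f^\sigma(|x-y|)$. By Lemma 3.1, $F\in\Psi^0$ has principal symbol $\chi(|\xi|)$, and $I-F$ has microsupport in $\{|\xi|\ge1\}$. Define also

$$E\mathbf u=\sum_jw_jf^\sigma(|\cdot-x_j|)\,u_j,$$

so that $\mathbf F=RE$. By the proof of Lemma 3.2, $E\mathbf u\in\mathcal B(\theta)$ whenever $\|\mathbf u\|_N$ is polynomially bounded.

The first result says that matrix products reproduce operator products.

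**Proposition 4.2.** *Let $B$ be any expression and $\mathbf B$ the corresponding matrix. For $v\in\mathcal B(\theta)$,*

$$\mathbf BRv\equiv RBv,\qquad ERv\equiv Fv,\qquad\|Rv\|_N=\|v\|_0+O(h^\infty).$$

*Proof.* Let $B$ be one of $V_k,K_k^\top,\delta_l$. Let $B^\tau$ be the integral operator whose kernel is sampled in $\mathbf B$.

The operator $B-B^\tau$ is pseudodifferential, with microsupport in $\{|\xi|\ge\theta^2\}$. For $V_k$ and $K_k^\top$ this is Lemma 3.1 with $p=(1-\chi(|\zeta|/\theta^2))/(2\varkappa_{hk})$. For $\delta_l$ it is the same lemma with $p=\chi(|\zeta|/\theta^2)$. So $(B-B^\tau)v$ is negligible.

By Lemma 3.2 and (P1), the integrand of $B^\tau v(x_i)$ lies in $\mathcal B(\theta^3+\theta)$, uniformly in $i$. Thus (4.5) gives $\mathbf BRv\equiv RB^\tau v\equiv RBv$. For multiplications this identity is exact.

The generators preserve $\mathcal B(\theta)$, and their matrices are polynomially bounded. The first claim therefore follows by induction on the length of a product. The other two claims are (4.5) applied to $f^\sigma(|x-\cdot|)v$ and to $|v|^2$. □

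**Lemma 4.3.** *We have $\|E\mathbf u\|_0\le C\|\mathbf u\|_N$ and $\|Rv\|_N\le C\|v\|_{2,h}$, where $\|v\|_{2,h}=\|(I-h^2\Delta_\Gamma)v\|_0$.*

*Proof.* The adjoint of $E$ is $RF$. If $\|v\|_0=1$, then $Fv\in\mathcal B(\theta)$, and Proposition 4.2 gives $\|RFv\|_N=\|Fv\|_0+O(h^\infty)\le C$. This proves the first bound.

Next, $f^\sigma(r)=h^{1-d}f^1(r/h)$, where $f^1$ is real and rapidly decreasing and $f^1(0)>0$. Apply (4.5) to $f^\sigma(|x-\cdot|)^2$, whose integral is $O(h^{1-d})$. It follows that, for some fixed $c>0$, the nodes in any ball of radius $ch$ have total weight at most $Ch^{d-1}$. Cover $\Gamma$ by such balls with bounded overlap, and apply the rescaled embedding $H^2\subset L^\infty$ on each of them. □

We can now state the main result. Fix an open neighborhood $\mathcal O$ of $\Gamma$. We call $g$ a *normalized wave datum* in either of the following two cases:

- $g$ comes, through (2.4), from a solution $u^{\rm inc}$ of the Navier equation in $\mathcal O$ with $\|u^{\rm inc}\|_{L^2(\mathcal O)}\le1$;
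- $\|g\|_0\le1$ and the components of $g$ lie in $\mathbb T_{\sigma/\theta^2}$.

By (P3) and (P4), such data lie in $\mathcal B(\theta^{-2})$. After normalization they include plane waves and point sources outside $\overline{\mathcal O}$.

**Theorem 4.4.** *Let $P,M>0$ and $t\ge2$, and let $K\subset\Omega^+$ be compact. There exist $\sigma_0$ and $C$, independent of the frequency, the cutoff, the rule and the data, with the following property. Assume (4.4) and*

$$\omega\ge\omega_0,\qquad\sigma\ge\sigma_0,\qquad\rho(\omega)\le\sigma^P.$$

*Then the following hold for both boundary conditions, with $\varphi=A^{-1}g$.*

*(i) The matrix $\mathbf A_N$ is invertible, and*

$$\|\mathbf A_N\|_N\le C\big(1+\|A\|_{L^2\to L^2}\big),\qquad\|\mathbf A_N^{-1}\|_N\le C(1+\rho).$$

*(ii) If $g\in H^t(\Gamma)$, then*

$$\|\boldsymbol\varphi_N-R\varphi\|_N\le C(1+\rho)\,\sigma^{-t}\|\varphi\|_t.$$

*(iii) If $g$ is a normalized wave datum, then*

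$$\|\boldsymbol\varphi_N-R\varphi\|_N+\|u_N-u\|_{L^\infty(K)}\le C\sigma^{-M}.$$

*Proof.* It suffices to prove each estimate along an arbitrary sequence with $\sigma\to\infty$, with a constant that may depend on the sequence. Indeed, if no $\sigma_0$ and $C$ existed, we could choose a sequence along which the required constant diverges.

Write $A=A^\Psi+A^\flat$ as in Proposition 3.3. By (4.4), Lemma 3.4 applies on the shell $b_0\le|\xi|\le\theta$, and the admissible values of $h\omega$ lie in a compact set on which it applies. Its conclusion is therefore uniform on this shell.

*Stability.* Let $\|\mathbf u\|_N=1$, $\mathbf g=\mathbf A_N\mathbf u$ and $v=E\mathbf u\in\mathcal B(\theta)$. Since $\mathbf F\mathbf u=Rv$, Proposition 4.2 gives

$$\mathbf g\equiv\mathbf u+R(A-I)v. \tag{4.6}$$

Together with Lemma 4.3, this proves the bound on $\mathbf A_N$. Applying $E$ to (4.6), we obtain

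$$E\mathbf g\equiv A_Fv,\qquad A_F:=I+F(A-I). \tag{4.7}$$

On $\{|\xi|\ge1\}$, the operator $A_F^\Psi=I+F(A^\Psi-I)$ has principal symbol $(1-\chi)I+\chi a$. This equals $I$ for $|\xi|\ge\theta$. It is uniformly invertible for $1\le|\xi|\le\theta$, because $a$ has no eigenvalue in $(-\infty,0]$ there.

The operator $Q=(I-F)(A^\Psi-I)$ has microsupport in $\{|\xi|\ge1\}$. By (P2), $Qv\equiv Q'A_F^\Psi v$ for some $Q'\in\Psi^0$ with microsupport in that set. Since $A^\flat v\in\mathcal B(b_0)$ and $b_0<1$, both $Q'FA^\flat v$ and $(I-F)A^\flat v$ are negligible. Hence

$$Av=A_Fv+(I-F)(A-I)v\equiv(I+Q')A_Fv.$$

By (4.7) and Lemma 4.3, it follows that $\|Av\|_0\le C\|\mathbf g\|_N+O(h^\infty)$. We now return to (4.6) and use $\|v\|_0\le\rho\|Av\|_0$ and $\rho\le h^{-P}$:

$$1\le\|\mathbf g\|_N+\|Av\|_0+\|v\|_0+O(h^\infty)\le C(1+\rho)\|\mathbf g\|_N+O(h^\infty).$$

This proves (i).

*Convergence.* Let $\varphi$ be tempered and in $H^2$. Put $\varphi_1=\Pi_{\sigma/\theta}\varphi\in\mathcal B(\theta^{-1})$ and $\varphi_2=\varphi-\varphi_1$. Since $(I-F)\varphi_1$ is negligible, Proposition 4.2 gives $\mathbf FR\varphi_1\equiv R\varphi_1$, and then $\mathbf A_NR\varphi_1\equiv RA\varphi_1$. Therefore

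$$\mathbf A_N(\boldsymbol\varphi_N-R\varphi_1)\equiv RA\varphi_2.$$

The wavefront set of $\varphi_2$ lies in $\{|\xi|\ge\theta^{-1}\}$, so $A^\flat\varphi_2$ is negligible. From (i), Lemma 4.3 and (P2) we get

$$\|\boldsymbol\varphi_N-R\varphi\|_N\le C(1+\rho)\|\varphi_2\|_{2,h}+O(h^\infty). \tag{4.8}$$

If $\|\varphi\|_t=1$, then $\|\varphi_2\|_{2,h}\le Ch^t$. This proves (ii).

*Wave data.* Now $g\in\mathcal B(\theta^{-2})$, and $\varphi$ is tempered because $\rho\le h^{-P}$. We claim that $\varphi_2$ is negligible.

We have $A^\Psi\varphi=g-A^\flat\varphi\in\mathcal B(b_0)$. The operator $A^\Psi$ is elliptic for $b_0<|\xi|\le\theta$. By Lemma 3.4 and homogeneity, it is also elliptic for all large $|\xi|$, fiber infinity included. So $\mathrm{WF}(\varphi)$ is bounded and misses the shell $b_0<|\xi|\le\theta$. By (P3), $\varphi_1\in\mathcal B(b_0)$, and $\mathrm{WF}(\varphi_2)$ is a bounded subset of $\{|\xi|\ge\theta\}$.

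It follows that $\mathrm{WF}(A\varphi_2)\subset\{|\xi|\ge\theta\}$. On the other hand, $A\varphi_2=g-A\varphi_1\in\mathcal B(b_0)$. Hence $A\varphi_2$ is negligible, and $\|\varphi_2\|_0\le\rho\|A\varphi_2\|_0=O(h^\infty)$. The claim follows from (P1).

Now (4.8) gives $\boldsymbol\varphi_N\equiv R\varphi$, and Proposition 4.2 gives $\mathbf V_{i\omega}\boldsymbol\varphi_N\equiv RY\varphi$. By (P4), the kernels of $\mathcal S$ and $\mathcal D$ lie in $\mathcal B(\theta^{-2})$ as functions of the source point, uniformly for targets in $K$. So (4.5) yields the estimate for $u_N$. □

For fixed $\omega$, the hypothesis on $\rho$ holds once $\sigma$ is large, by Proposition 3.5. With the rules of Lemma 4.1 and $\beta=2\theta^3\sigma$, we obtain the following.

**Corollary 4.5.** *At every frequency $\omega>0$, the systems (4.3) are uniquely solvable for large $N$, and their condition numbers are bounded independently of $N$. For $g\in H^t(\Gamma)$ with $t\ge2$, the error is $O(N^{-t/(d-1)})$.*

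**Remark 4.6.** The proof used only three properties of $A$: it is an invertible expression, it has order zero, and its symbol satisfies Lemma 3.4. It does not matter how $A$ is written. In particular, its individual terms may have higher order and cancel each other.

## 5. High frequencies

It remains to bound $\rho(\omega)$. For the Helmholtz equation, polynomial bounds at most frequencies are due to Lafontaine, Spence and Wunsch [20]. We give a direct proof that covers elasticity, based on Kolmogorov's inequality for Herglotz functions.

For $\operatorname{Im}z>0$, consider the $H^1(\Omega^+)$ solutions of (2.1) with $\omega^2=z$. Let $\Lambda(z)$ be the map $\gamma^+u\mapsto T^+u$ in the Dirichlet case, and $T^+u\mapsto-\gamma^+u$ in the Neumann case. It is analytic in $z$.

The operator $A$ depends analytically on $\omega$ near the positive axis and is invertible on that axis. So $\Lambda$ extends continuously to $z>0$, where it is the corresponding map for radiating solutions. Let $\|\Lambda\|$ denote its norm from $H^6$ to $H^{-6}$.

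**Proposition 5.1.**

*(a) If $\|\Lambda(\omega^2)\|$ is polynomially bounded on a subset of $[1,\infty)$, then so is $\rho(\omega)$.*

*(b) For every $M>0$ there is a set $J\subset[1,\infty)$, with $|J\cap[W,\infty)|\le CW^{-M}$ for all $W\ge1$, outside which $\|\Lambda(\omega^2)\|$ and $\rho(\omega)$ are polynomially bounded.*

*Proof.* (a) Suppose not. Since $\rho$ is continuous, there are frequencies $\omega\to\infty$ in the subset and densities with $\|\varphi\|_0=1$ and $\|A\varphi\|_0=O(\omega^{-\infty})$.

Take $h=c/\omega$, with $c$ so small that $hk_s$ and $hk_R$ are at most $\theta^{-2}$. Then $A^\Psi$ is elliptic on all of $\{|\xi|>b_0\}$. By (P2) we have $\|(I-F)\varphi\|_0=O(h^\infty)$, and hence also $\|A(I-F)\varphi\|_0=O(h^\infty)$.

Replace $\varphi$ by $F\varphi$. Now $\varphi\in\mathcal B(\theta)$, $\|\varphi\|_0\to1$, and $A\varphi$ is negligible by (P1).

By Lemma 2.1, both $\gamma^+u$ and $T^+u$ lie in $\mathcal B(\theta)$. One of them is negligible. The other is then $O(h^\infty)$ in $H^{-6}$, by hypothesis, and so it is negligible too. From (2.5) and (3.2) we conclude that $\omega\|\varphi\|_0^2$ or $\langle Y\varphi,\varphi\rangle$ is $O(h^\infty)$.

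The first alternative is absurd. So is the second. Indeed, by Lemma 3.1, $h^{-1}Y$ belongs to $\Psi^{-1}$ and has the positive symbol $\frac12(|\xi|^2+c^2)^{-1/2}$. Gårding's inequality then gives $\langle Y\varphi,\varphi\rangle\ge c'h$ for some $c'>0$.

(b) For smooth $v\ne0$, put $m_v(z)=\langle\Lambda(z)v,v\rangle$. Green's formula gives

$$\operatorname{Im}m_v(z)=\operatorname{Im}z\,\|u\|_{L^2(\Omega^+)}^2>0.$$

Let $X\ge1$ and $z=X+i$. The sesquilinear form of (2.1) on $H^1(\Omega^+)$ has norm at most $CX$. By Korn's inequality, its modulus on the diagonal is at least $cX^{-1}\|\cdot\|_{H^1}^2$. Hence

$$|m_v(X+i)|\le CX^3\|v\|_{1/2}^2.$$

The harmonic function $\operatorname{Re}\sqrt{-im_v}$ lies between $2^{-1/2}|m_v|^{1/2}$ and $|m_v|^{1/2}$. Being positive, it dominates the Poisson integral of its boundary values. Evaluating at $X+i$, we obtain

$$\int_X^{X+1}|m_v(z)|^{1/2}\,dz\le C|m_v(X+i)|^{1/2}\le CX^{3/2}\|v\|_{1/2}.$$

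Let $v_j$ be an orthonormal basis of eigenfunctions of $I-\Delta_\Gamma$, with eigenvalues $s_j^2$. Then

$$\|\Lambda\|^{1/2}\le\sum_{j,l}s_j^{-3}s_l^{-3}\,|\langle\Lambda v_j,v_l\rangle|^{1/2}.$$

By polarization, each matrix element is a combination of four functions $m_v$, with $\|v\|_{1/2}\le C(s_js_l)^{1/2}$. Moreover $\sum_js_j^{-5/2}<\infty$ by Weyl's law. Consequently

$$\int_X^{X+1}\|\Lambda(z)\|^{1/2}\,dz\le CX^{3/2}.$$

Let $J=\{\omega\ge1:\|\Lambda(\omega^2)\|>\omega^{4L}\}$, with $L=(M+5)/2$. By Chebyshev's inequality, the squares of the elements of $J$ occupy measure at most $CX^{3/2-L}$ in $[X,X+1]$. Summing over $X=W^2,W^2+1,\dots$ gives $|J\cap[W,\infty)|\le CW^{5-2L}=CW^{-M}$. Part (a) completes the proof. □

Let $\ell=2\pi/k_s$ be the shear wavelength.

**Theorem 5.2.** *Let $\Gamma$ be any smooth boundary as in Section 2.1, with either boundary condition, and let $\varepsilon>0$. The parameters of the method (4.3) can be chosen so that, for large $\omega$,*

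$$N\le(2+\varepsilon)\,\frac{|\Gamma|}{\ell}\quad(d=2),\qquad N\le(2\sqrt3+\varepsilon)\,\frac{|\Gamma|}{\ell^2}\quad(d=3),$$

*and so that the following holds. For every $M>0$ and every compact $K\subset\Omega^+$, there are a constant $C$ and a set $J$ with $|J\cap[W,\infty)|\le CW^{-M}$ for all $W\ge1$, such that for all large $\omega\notin J$ and all normalized wave data,*

$$\|\mathbf A_N^{-1}\|_N\le C(1+\rho(\omega)),\qquad\|\boldsymbol\varphi_N-R\varphi\|_N+\|u_N-u\|_{L^\infty(K)}\le C\omega^{-M}.$$

*One may take $J=\emptyset$ whenever $\|\Lambda(\omega^2)\|$ is polynomially bounded on $[1,\infty)$. This includes sound-soft and sound-hard nontrapping obstacles.*

*Proof.* Choose $\theta$ close to one, with $\theta^4k_s\le k_R$. Take $\sigma=\theta^2k_s$ and $\beta=2\theta^5k_s$. Then (4.4) holds, and $\beta/2\pi=2\theta^5/\ell$. Lemma 4.1 gives the bounds on $N$.

By Proposition 5.1, there is $P$ such that $\rho\le\sigma^P$ for all large $\omega\notin J$. So Theorem 4.4 applies. For the last statement, the acoustic Dirichlet-to-Neumann and Neumann-to-Dirichlet maps of smooth nontrapping obstacles are polynomially bounded [2]. □

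The same proof applies to the square-lattice rules of Lemma 4.1 in arbitrary charts. It is enough that the lattice spacing times $\max_l\|Dq_l\|_\infty$ be at most $\ell/(2+\varepsilon)$.

**Remark 5.3 (Optimality).** The theorem covers all data with components in $\mathbb T_{k_s}$. If $N<\dim\mathbb T_{k_s}$, some nonzero element of that space vanishes at every node. No method based on the nodal values of $g$ can distinguish it from zero.

By Weyl's law, $\dim\mathbb T_{k_s}\sim2|\Gamma|/\ell$ for $d=2$ and $\dim\mathbb T_{k_s}\sim\pi|\Gamma|/\ell^2$ for $d=3$. For this class of data, the constant in Theorem 5.2 is therefore sharp in two dimensions. In three dimensions it exceeds the lower bound by the factor $2\sqrt3/\pi<1.11$.

## 6. Conclusions

Band-limiting the Helmholtz Green's function gives a discrete calculus on any smooth closed curve or surface, in which compositions of BIOs are matrix products. With one further filter, it yields stable and superalgebraically convergent Nyström methods for rigid and traction-free obstacles. These methods operate at any sampling rate above the Nyquist rate of the shear wave.

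The results are asymptotic. We have not tracked how the constants grow as $\theta\to1$, and we report no computations. At frequencies where the continuous inverse grows faster than any polynomial, we obtain convergence as $N\to\infty$ but no fixed number of points per wavelength. Corners, edges and the limit $\omega\to0$ are not covered.
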